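\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\QED}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Pf}{\noindent{\bf Proof:}\;}
\newcommand{\Pfof}[1]{\medskip\noindent{\bf Proof of #1:}\;}
\newcommand{\rd}{{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\cz}{\mathfrak{z}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

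\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}

\begin{document}

\title{Global and uniform quasiconvexity of gauge orbits in the $L^2$-metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a compact Lie group $G$ with Lie algebra $\cg$, and consider the product $G$-bundle over a closed, connected, oriented Riemannian surface $\Sigma$. A gauge orbit of connections carries two distances: the ambient $L^2$-distance, and the infimum of the $L^2$-lengths of paths within the orbit. Mrowka and Wehrheim \cite{MW} proved that for an $L^p$-connection with $p>2$ the two are comparable at small scales. Our first aim is a sharp comparison that holds at all scales and for all $L^2$-connections. It shows that the components of the orbits are globally quasiconvex down to the class $L^2\log L$, and that this can fail for any smaller power of the logarithm. It also extends to manifolds of any dimension.

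Our second aim is to settle the question, raised after Theorem~1.1 of \cite{MW}, of whether the constants are uniform on $L^p$-neighbourhoods of reducible connections, or on $L^2$-neighbourhoods. For $L^p$-neighbourhoods we give a necessary and sufficient condition on the stabilizer. It is always satisfied for $\SU(m)$ and ${\rm U}(m)$, and it fails at the trivial connection for every simple Lie algebra other than $\su(m)$. For $L^2$-neighbourhoods the answer is negative at every connection, unless $\cg$ is abelian.

\subsection{Global quasiconvexity of gauge orbits}

For $2\le p<\infty$ the group $\cG^{1,p}=W^{1,p}(\Sigma,G)$ acts on $\cA^{0,p}=L^p(\Sigma,T^*\Sigma\otimes\cg)$ by the $L^2$-isometries $u^*A=u^{-1}Au+u^{-1}\rd u$. We write $\|\cdot\|$ for the $L^2$-norm and give the orbit $\cO_B$ of a connection $B$ the $L^2$-topology. For $A_0,A_1\in\cO_B$ let $\rho(A_0,A_1)\in[0,\infty]$ be the infimum of the $L^2$-lengths of continuous paths in $\cO_B$ from $A_0$ to $A_1$. For $p>2$, \cite[Theorem~1.1]{MW} provides constants $C$ and $\delta_0>0$, depending on the orbit, such that
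\begin{equation}\label{local}
\rho(A_0,A_1)\le C\|A_0-A_1\| \qquad\text{for } A_0,A_1\in\cO_B \text{ with } \|A_0-A_1\|\le\delta_0 .
\end{equation}
The constants are shown there to be uniform on $L^p$-bounded subsets of an $L^2$-neighbourhood of an irreducible connection.

Our estimate is expressed in terms of the concentration of $B$ on small sets. Put
$$
\omega_B(t):=\sup\bigl\{\|B\|_{L^2(E)} \bigm| \vol(E)\le t\bigr\},
\qquad
\Phi(\ep):=e^{-1/\ep^2},\quad \Phi(0):=0 .
$$
We say that $\cg$ is {\em of type A} if each of its simple ideals is isomorphic to some $\su(m)$.

\begin{thm}\label{thm main}
There are constants $C,\kappa_0,N_0$, depending only on $\Sigma$ and $G$, such that the following holds for every $2\le p<\infty$ and every $B\in\cA^{0,p}$.
\begin{enumerate}
\item
There are $\delta_B,\kappa>0$, depending on $B$, such that distinct connected components of $\cO_B$ have distance at least $\delta_B$, and any two points $A_0,A_1$ of the same component satisfy
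\begin{equation}\label{main}
\rho(A_0,A_1)\;\le\; C\ep+C\,\omega_B\bigl(\Phi(\kappa\ep)\bigr),
\qquad \ep:=\|A_0-A_1\| .
\end{equation}
\item
If $\cg$ is of type A, then one can take $\kappa=\kappa_0$.
\item
For arbitrary $G$, among any $N_0$ points in one component of $\cO_B$ there are two that satisfy \eqref{main} with $\kappa=\kappa_0$.
\end{enumerate}
In each case there is a connecting path $[0,1]\to\cO_B$ that is smooth as a map to $\cA^{0,p}$ and whose $L^2$-speed is bounded by the right hand side of \eqref{main}.
\end{thm}

No smallness of $\ep$ is assumed. If $G$ is connected and simply connected, then the orbits are connected. The right hand side of \eqref{main} is linearly bounded in $\ep$ exactly if the norm
$$
\|B\|_*:=\sup_{\ep>0}\,\ep^{-1}\omega_B(\Phi(\ep))
$$
is finite.

\begin{cor}\label{cor main}
Let $B\in\cA^{0,p}$, and let $C,\kappa$ be as in Theorem~\ref{thm main}.
\begin{enumerate}
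\item
$\cO_B$ is locally pathwise connected, also for $p=2$.
\item
Any two points in one component of $\cO_B$ satisfy
$$
\rho(A_0,A_1)\le C\bigl(1+\kappa\|B\|_*\bigr)\|A_0-A_1\| .
$$
\item
We have $\|B\|_*^2\le 1+2\int_\Sigma|B|^2\log(1+|B|^2)$, and $\|B\|_*\le C_p\|B\|_{L^p}$ for $p>2$.
\item
For $p>2$ there is $c_p>0$ such that two points in one component satisfy $\rho(A_0,A_1)\le 2C\|A_0-A_1\|$ as soon as
$$
\kappa\|A_0-A_1\|\le c_p\bigl(\log(2+\kappa\|B\|_{L^p})\bigr)^{-1/2}.
$$
\end{enumerate}
\end{cor}

\subsection{Uniform constants near reducible connections}

By Corollary~\ref{cor main}~(iv), the constant $C$ in \eqref{local} can be taken the same for all orbits if $\delta_0$ is allowed to vary. It remains to decide when both constants are uniform.

Let $G^0$ be the identity component of $G$, and let $Z\subset G$ be the kernel of the adjoint representation, which is the centre if $G$ is connected. Constant maps to $Z$ lie in the stabilizer $\Stab(B)\subset\cG^{1,p}$ of every connection. We write $\cg^g$ and $\cg^\xi$ for the centralizers in $\cg$ of $g\in G$ and $\xi\in\cg$.

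\begin{dfn}
An element $g\in G$ is {\em tame} if $g=ze^\xi$ with $z\in Z$, $\xi\in\cg$, and $\cg^\xi=\cg^g$. For $p>2$, a connection $B_0\in\cA^{0,p}$ is {\em tame} if every $s\in\Stab(B_0)$ has the form $s=ze^\xi$, where $z\in Z$ and $\xi\in W^{1,p}(\Sigma,\cg)$ satisfies $\rd_{B_0}\xi=0$ and $\cg^{\xi(x)}=\cg^{s(x)}$ for all $x\in\Sigma$.
\end{dfn}

\begin{thm}\label{thm tame}
For $p>2$ and $B_0\in\cA^{0,p}$ the following are equivalent.
\begin{itemize}
\item[{\rm(a)}]
$B_0$ is tame.
\item[{\rm(b)}]
There are $C,\kappa,\delta_0>0$ such that \eqref{main} holds for all $B$ in an $L^2$-neighbourhood of $B_0$ and all $A_0,A_1\in\cO_B$ at distance at most $\delta_0$.
\item[{\rm(c)}]
\eqref{local} holds with fixed $C,\delta_0$ for all $B$ in an $L^p$-neighbourhood of $B_0$.
\item[{\rm(d)}]
There is an $L^p$-neighbourhood $\cU$ of $B_0$ with the following property. For every $r>0$ there is $\delta>0$ such that any $A\in\cU$ and $A'\in\cO_A$ with $\|A-A'\|\le\delta$ are joined by a path in $\cO_A$ that stays within distance $r$ of $A$.
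\item[{\rm(e)}]
$\Stab(B)/Z$ is connected for all $B$ in an $L^p$-neighbourhood of $B_0$.
\end{itemize}
\end{thm}

Connections with $\Stab(B_0)=Z$ are tame, so this contains the irreducible case of \cite{MW}.

\begin{cor}\label{cor groups}
Let $p>2$. Every connection is tame if and only if
\begin{itemize}
\item[{\rm(1)}] $\cg$ is of type A,
\item[{\rm(2)}] $G=ZG^0$, and
\item[{\rm(3)}] $\Sigma$ is a sphere or $[G^0,G^0]$ is simply connected.
\end{itemize}
In this case both $\delta_B$ and $\kappa$ in Theorem~\ref{thm main} can be chosen independent of $B$. If $\cg$ is not of type A, then the trivial connection is not tame, and the conclusion of Theorem~\ref{thm main}~(ii) is false for any choice of $C$ and $\kappa_0$.
\end{cor}

So for $\SU(m)$ and ${\rm U}(m)$ the constants in \eqref{local} are uniform on every $L^p$-bounded set of connections, whereas for ${\rm Sp}(2)$ or ${\rm G}_2$ they are not uniform on any $L^p$-neighbourhood of $0$.

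\subsection{$\mathbf{L^2}$-neighbourhoods and sharpness}

If $\cg$ is abelian, then the components of the orbits are affine spaces. In all other cases the second term in \eqref{main} cannot be improved, apart from the constants. By a {\em modulus} we mean a nondecreasing function $\omega$ on $[0,\infty)$ such that $\omega(0)=0$, $\omega(t)>0$ for $t>0$, and $\omega^2$ is concave.

\begin{thm}\label{thm sharp}
Suppose that $\cg$ is not abelian.
\begin{enumerate}
\item
For every nonempty $L^2$-open set $\cU\subset\cA^{0,p}$ there are $r_0>0$ and smooth connections $A_j,A_j'\in\cU$, with $A_j'$ in the component of $A_j$ in $\cO_{A_j}$ and $\|A_j-A_j'\|\to0$, such that every path in $\cO_{A_j}$ from $A_j$ to $A_j'$ reaches distance $r_0$ from $A_j$.
\item
There is $c>0$ such that for every modulus $\omega$ and every $0<\ep\le1$ there are smooth connections $B,B'$ in one component of an orbit with
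$$
\omega_B\le\omega,\qquad \|B-B'\|\le\ep,\qquad \rho(B,B')\ge c\,\omega\bigl(\Phi(c\ep)\bigr).
$$
\item
If $\omega$ is a modulus with $\limsup_{\ep\to0}\ep^{-1}\omega(\Phi(\ep))=\infty$, then there is $B\in\cA^{0,2}$ with $\omega_B\le\omega$ for which \eqref{local} fails for all $C$ and $\delta_0$.
\end{enumerate}
\end{thm}

Part (i) excludes any uniform modulus of local connectivity, linear or not, on $L^2$-neighbourhoods. Part (iii) shows that $\|B\|_*<\infty$ is the exact condition on the concentration that guarantees quasiconvexity. In particular, for each $\alpha<1$ quasiconvexity fails for some $B$ with $\int|B|^2\log^\alpha(2+|B|)<\infty$. Part (ii) shows that the linear growth in Corollary~\ref{cor main}~(ii) and the logarithmic scale in Corollary~\ref{cor main}~(iv) are optimal in type A. These consequences are spelled out in Remark~\ref{rmk sharp}.

\subsection{Logarithms of gauge transformations and higher dimensions}

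The paths in \cite{MW} come from an $L^2$-local slice theorem, which rests on a div-curl lemma. Other slice theorems in critical norms are due to Feehan \cite{F} and Feehan--Maridakis \cite{FM}. We use no gauge fixing. Instead we write a gauge transformation as a product of a few exponentials.

A conjugation equivariant logarithm costs nothing in terms of covariant derivatives, whatever the connection. Such a logarithm exists near each tame element, and by Trudinger's inequality a gauge transformation of small covariant energy stays near one conjugacy class outside an exponentially small set. On the remaining set we avoid the singularities of the logarithm by a translation, chosen by averaging. This averaging device is due to Hardt and Lin \cite{HL}, whose extension theorem was brought into gauge theory on surfaces by Wehrheim \cite{W}. It applies here because of the classical fact that the singular elements of a compact Lie group have codimension three.

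The same argument works in every dimension for the action of $W^{1,2}$-gauge transformations on $L^2$-connections, which was studied by Dell'Antonio and Zwanziger \cite{DZ}.

\begin{thm}\label{thm higher}
Let $\Sigma$ be a closed connected Riemannian manifold of dimension $n\ge3$, let $p=2$, and put $\Phi(\ep):=\ep^{2n/(n-2)}$. Then Theorem~\ref{thm main}, Corollary~\ref{cor main}~(i),(ii), and Theorem~\ref{thm sharp}~(ii),(iii) continue to hold.
\end{thm}

Here $\|B\|_*=\sup_t t^{1/n-1/2}\omega_B(t)$ is equivalent to the weak $L^n$-norm. So the components of the orbit of an $L^{n,\infty}$-connection are quasiconvex in the $L^2$-metric, and this fails for some $L^q$-connection for each $2\le q<n$.

Section~\ref{sec log} constructs the logarithms. Section~\ref{sec paths} proves Theorem~\ref{thm main} and gives an application to gauge invariant Lagrangians. Section~\ref{sec lower} proves Theorem~\ref{thm sharp}, and Section~\ref{sec tame} proves Theorem~\ref{thm tame} and Corollary~\ref{cor groups}.

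\section{Logarithm Lemmas}\label{sec log}

In Sections~\ref{sec log} to~\ref{sec lower} we allow $\Sigma$ to have any dimension $n\ge2$, with $p=2$ if $n\ge3$ and with the corresponding function $\Phi$. Thus Theorem~\ref{thm higher} is proved along with the results for surfaces. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\Sigma$ and $G$.

We embed $G$ in a unitary group and use the Hilbert--Schmidt norm. Another invariant inner product would only change the constants. For matrix valued $f$ we write $\rd_Af=\rd f+[A,f]$. Then $u^*A-A=u^{-1}\rd_Au$, and hence
\begin{equation}\label{chord}
\|u^*A-v^*A\|=\|\rd_A(uv^{-1})\| .
\end{equation}
If $F$ is a smooth map between spaces of matrices that is equivariant under conjugation by $G^0$, then $DF(f)[\xi,f]=[\xi,F(f)]$ for $\xi\in\cg$. So for bounded Sobolev maps $f$ we have
\begin{equation}\label{chain}
\rd_A\bigl(F(f)\bigr)=DF(f)\,\rd_Af .
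\end{equation}
Likewise $\rd(\chi(f))=D\chi(f)\,\rd_Af$ for an invariant real function $\chi$, and we have Kato's inequality $|\rd|f||\le|\rd_Af|$.

For $\xi\in W^{1,p}\cap L^\infty(\Sigma,\cg)$ and $v\in\cG^{1,p}$ the arc $t\mapsto(e^{t\xi}v)^*A$ is smooth in $\cA^{0,p}$. Its velocity is a pointwise conjugate of $\rd_A\xi$. Concatenating such arcs gives
\begin{equation}\label{product}
\rho(A,u^*A)\le\sum_i\|\rd_A\xi_i\|
\qquad\text{if } u=s\,e^{\xi_1}\cdots e^{\xi_m},\quad s\in\Stab(A).
\end{equation}

For the rest of this section $K$ is a compact, connected, simply connected Lie group with Lie algebra $\ck$. Choose a Cartan subalgebra $\ct$ and positive roots, where the roots $\alpha$ are real and $\ad\,\xi$ has eigenvalues $0$ and $i\alpha(\xi)$. The closed alcove is
$$
\ca:=\{\xi\in\ct\mid 0\le\alpha(\xi)\le2\pi \text{ for all }\alpha>0\}.
$$
We use three classical facts; see \cite[Chapter~IX]{Bou} and \cite[Chapter~V]{BtD}.
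\begin{itemize}
\item
Every element of $K$ is conjugate to $e^\xi$ for exactly one $\xi\in\ca$.
\item
The centralizer of every element of $K$ is connected.
\item
The singular elements, that is, the conjugates of those $e^\xi$ with $\xi\in\ct$ and $\alpha(\xi)\in2\pi\Z$ for some root $\alpha$, form a finite union of smooth images of compact manifolds of dimension at most $\dim K-3$.
\end{itemize}

\begin{lem}\label{lem log}
There are a closed conjugation invariant set $X\subset K\setminus\{1\}$ and a bounded, smooth, equivariant map $\log:K\setminus X\to\ck$ such that $e^{\log k}=k$, the $r$-neighbourhood of $X$ has volume at most $Cr^3$, and $\int_{K\setminus X}|D\log|^2<\infty$.
\end{lem}

\Pf
Let $\Omega\subset\ck$ be the bounded open set on which $\ad\,\xi$ has operator norm less than $2\pi$. For $\xi\in\Omega\cap\ct$ the differential $D\exp(\xi)$ is isometric on $\ct$, and on the real root plane of $\alpha>0$ it is conformal with factor
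$$
\sigma_\alpha=\frac{\sin(\alpha(\xi)/2)}{\alpha(\xi)/2}\in(0,1].
$$
So $\exp|_\Omega$ is a local diffeomorphism with Jacobian $\prod_{\alpha>0}\sigma_\alpha^2$.

Suppose that $e^\xi=e^{\xi'}$ with $\xi,\xi'\in\Omega$. Both are conjugate to points of $\ca$, necessarily the same one. So $\xi'=\Ad_h\xi$ with $h$ in the centralizer of $e^\xi$. This group is connected and has Lie algebra $\ck^\xi$, because $\xi\in\Omega$. Hence $\xi'=\xi$.

Let $\log$ be the inverse of $\exp|_\Omega$ and $X:=K\setminus\exp\Omega$. All elements of $X$ are singular, which gives the volume bound. The operator norm of $D\log$ at $e^\xi$ is $\max_\alpha\sigma_\alpha^{-1}$. Its square times the Jacobian is at most $1$, so $\int|D\log|^2\le\vol(\Omega)$.
\QED

Fix $\tau>0$ so small that $\{|k-1|\le3\tau\}$ is disjoint from $X$ and that the ball $\Theta:=\{\eta\in\ck\mid|\eta|\le\tau\}$ lies in $\Omega$. The point of the next result is that the size of the connection enters only where $k$ is far from the identity.

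\begin{prp}\label{prp factor}
For every $\ck$-valued connection $A\in\cA^{0,p}$ and $k\in W^{1,p}(\Sigma,K)$ there are $\xi_1,\xi_2\in W^{1,p}\cap L^\infty(\Sigma,\ck)$ with $k=e^{\xi_1}e^{\xi_2}$ and
$$
\|\rd_A\xi_1\|+\|\rd_A\xi_2\|\le C\bigl(\|\rd_Ak\|+\|A\|_{L^2(E)}\bigr),
\qquad E:=\{|k-1|>\tau\}.
$$
\end{prp}

\Pf
Choose a smooth class function $\chi:K\to[0,1]$ that equals $0$ on $\{|k-1|\le\tau\}$ and $1$ on $\{|k-1|\ge2\tau\}$. For $\eta\in\Theta$ put $k_\eta:=e^{\chi(k)\eta}k$. With $h:=|\rd_Ak|+1_E|A|$ we obtain from \eqref{chain}
\begin{equation}\label{pointwise}
|\rd_A(\chi(k)\eta)|+|\rd_Ak_\eta|\le Ch .
\end{equation}
At each $x\in\Sigma$ one of the following holds:
\begin{equation}\label{alternative}
|k_\eta(x)-1|\le3\tau\ \text{ for all }\eta\in\Theta,
\qquad\text{or}\qquad
k_\eta(x)=e^\eta k(x)\ \text{ for all }\eta\in\Theta .
\end{equation}
In the second case $\eta\mapsto k_\eta(x)$ is an embedding whose Jacobian is bounded below independently of $x$. By Fubini's theorem it follows that for almost every $\eta$ we have $k_\eta\notin X$ almost everywhere.

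Choose smooth class functions $\psi_j:K\to[0,1]$ that vanish near $X$, equal $1$ outside the $1/j$-neighbourhood of $X$, and satisfy $|D\psi_j|\le Cj$. The maps $L_j:=\psi_j\log:K\to\ck$ are smooth, equivariant, and uniformly bounded, and $\int_K|DL_j|^2\le C$ by Lemma~\ref{lem log}. For large $j$, both cases of \eqref{alternative} give $\int_\Theta|DL_j(k_\eta(x))|^2\,\rd\eta\le C$. Now \eqref{chain}, \eqref{pointwise}, and Fatou's lemma yield
$$
\int_\Theta\liminf_{j\to\infty}\|\rd_AL_j(k_\eta)\|^2\,\rd\eta\le C\|h\|^2 .
$$
So there is a set of $\eta$ of positive measure for which the integrand is at most $C\|h\|^2$ and $k_\eta\notin X$ almost everywhere. For such $\eta$ put $\xi_1:=-\chi(k)\eta$ and $\xi_2:=\log k_\eta$, so that $k=e^{\xi_1}e^{\xi_2}$. We have $L_j(k_\eta)\to\xi_2$ boundedly almost everywhere, and hence $[A,L_j(k_\eta)]\to[A,\xi_2]$ in $L^2$. Passing to a weak limit along a subsequence gives $\xi_2\in W^{1,2}$ and $\|\rd_A\xi_2\|\le C\|h\|$. Together with \eqref{pointwise} this finishes the proof for $p=2$.

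For $n=2<p$ it remains to arrange $\xi_2\in W^{1,p}$. This holds if $k_\eta$ misses $X$ everywhere. By \eqref{alternative} it suffices to show that $g\,k(\Sigma)\cap X=\emptyset$ for almost every $g\in K$. Cover $\Sigma$ by $O(\sigma^{-2})$ discs $D_i$ of radius $\sigma$ with bounded overlap. By Morrey's inequality the diameter $o_i$ of $k(D_i)$ is at most $C_p\sigma^{1-2/p}\|\rd k\|_{L^p(D_i)}$. So $\sum o_i^2\le C_p\|\rd k\|_{L^p}^2$ by H\"older's inequality, while $\max o_i\to0$ as $\sigma\to0$. By Lemma~\ref{lem log} the set of $g$ for which $g\,k(\Sigma)$ meets $X$ has volume at most $C\sum o_i^3$, and this tends to zero.
\QED

\begin{lem}\label{lem tame log}
If $g\in K$ is tame, then there are a conjugation invariant open neighbourhood $U$ of $g$, a central element $z\in K$, and a smooth equivariant map $F:K\to\ck$ such that $k=ze^{F(k)}$ for all $k\in U$. If $\ck$ is of type A, then every element of $K$ is tame.
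\end{lem}

\Pf
Write $g=ze^\xi$ with $\ck^\xi=\ck^g$. The centralizer $H$ of $g$ is connected with Lie algebra $\ck^\xi$, so it fixes $\xi$. The normal space at $g$ to the conjugacy class is $g\ck^g$. By the equivariant tubular neighbourhood theorem, $[h,\eta]\mapsto hge^\eta h^{-1}$ identifies a neighbourhood of the zero section in $K\times_H\ck^g$ with an invariant neighbourhood of $g$. On this neighbourhood
$$
F(hge^\eta h^{-1}):=\Ad_h(\xi+\eta)
$$
is well defined, smooth, and equivariant. It satisfies $ze^{F(k)}=k$ because $[\xi,\eta]=0$. We extend it to $K$ by an invariant cutoff function, after shrinking the neighbourhood.

In type A the group $K$ is a product of groups $\SU(m)$. Any $g\in\SU(m)$ has a skew-Hermitian logarithm with the same eigenspaces as $g$. Its trace free part $\xi$ has the same centralizer as $g$, and $ge^{-\xi}\in\SU(m)$ is scalar.
\QED

\section{Short paths in gauge orbits}\label{sec paths}

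In this section we prove Theorem~\ref{thm main}. We need a bound for the last term in Proposition~\ref{prp factor}, and two lemmas that describe the components of an orbit and reduce the problem to simply connected groups.

\begin{lem}\label{lem level}
For $A\in\cA^{0,2}$ and real $\phi\in W^{1,2}(\Sigma)$ we have
$$
\|A\|_{L^2(\{|\phi|\ge1\})}\le C\,\omega_A\bigl(\Phi(C\|\phi\|_{W^{1,2}})\bigr).
$$
\end{lem}

\Pf
For $n=2$, Trudinger's inequality \cite{T} says that $\int_\Sigma\exp(c\phi^2/\|\phi\|_{W^{1,2}}^2)\le C$. For $n\ge3$ we have the embedding $W^{1,2}\subset L^{2n/(n-2)}$. In both cases Chebyshev's inequality gives $\vol\{|\phi|\ge1\}\le C\Phi(C\|\phi\|_{W^{1,2}})$. Now cut this set into a bounded number of pieces of volume at most $\Phi(C\|\phi\|_{W^{1,2}})$.
\QED

\begin{lem}\label{lem poincare}
For every $A\in\cA^{0,p}$ there is $P_A>0$ such that for every $u\in\cG^{1,p}$ there is $s\in\Stab(A)$ with $\|u-s\|\le P_A\|\rd_Au\|$.
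\end{lem}

\Pf
Consider the Hilbert space of matrix valued $f\in L^2$ with $\rd_Af\in L^2$. A bounded subset is bounded in $W^{1,1}$, and by Kato's inequality it is bounded in $L^q$ for some $q>2$. So it is precompact in $L^2$. It follows that $\ker\rd_A$ is finite dimensional, and that $\|f-f_0\|\le C_A\|\rd_Af\|$ for the $L^2$-projection $f_0$ of $f$ to $\ker\rd_A$.

Apply this to $f=u$. The function $|f_0|$ is constant, so $\rd f_0=-[A,f_0]\in L^p$. Every smooth $G^0$-invariant function of $f_0$ is constant as well, so $f_0$ takes values in a single $G^0$-conjugacy class. In particular $\dist(f_0,G)$ is constant.

If $f_0$ lies in a fixed invariant tubular neighbourhood of $G$, let $s$ be its nearest point projection to $G$. Then $\rd_As=0$ by \eqref{chain}, and $|u-s|\le2|u-f_0|$. Otherwise $|u-f_0|\ge c$ almost everywhere, and we can take $s=1$.
\QED

Write $\cg=\cz\oplus\ck$, where $\cz$ is the centre and $\ck=[\cg,\cg]$. Let $K$ be the simply connected group with Lie algebra $\ck$, and let $\pi:K\to G$ be the natural homomorphism. Then $\cz\times K\to G^0$, $(\zeta,k)\mapsto e^\zeta\pi(k)$, is the universal covering. Put
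$$
\cG_0:=\bigl\{e^\zeta\pi(k)\bigm|\zeta\in W^{1,p}(\Sigma,\cz),\ k\in W^{1,p}(\Sigma,K)\bigr\}\subset\cG^{1,p}.
$$
Since $(e^\zeta\pi(k))^*A=A_\cz+\rd\zeta+k^*A_\ck$, we have an orthogonal product
\begin{equation}\label{split}
\cG_0^*A=\bigl(A_\cz+\rd W^{1,p}(\Sigma,\cz)\bigr)\times W^{1,p}(\Sigma,K)^*A_\ck .
\end{equation}

\begin{lem}\label{lem components}
For every $A\in\cA^{0,p}$ there is $\delta_A>0$ such that $\|\rd_Au\|<\delta_A$ implies $u\in\Stab(A)\,\cG_0$. The component of $A$ in $\cO_A$ is $\cG_0^*A$, and distinct components have distance at least $\delta_A$.
\end{lem}

\Pf
Suppose that $\|\rd_Au_j\|\to0$. After left multiplication by elements of $\Stab(A)$ we have $u_j\to1$ in $L^2$, by Lemma~\ref{lem poincare}. Then $\rd u_j=\rd_Au_j-[A,u_j-1]\to0$ in $L^2$ by dominated convergence. Each $u_j$ takes values in one component of $G$, which is $G^0$ for large $j$.

Cover $\Sigma$ by finitely many small convex geodesic balls. By Bethuel and Chiron \cite{BC}, a $W^{1,p}$-map with $p\ge2$ from a ball to a closed connected manifold has a $W^{1,p}$-lift to the universal cover. Lift $u_j$ to $\cz\times K$ on each ball. The energies of the lifts tend to zero. So by Poincar\'e's inequality they converge to the identity in $L^2$, after suitable deck transformations. On an overlap two lifts differ by a constant element of the discrete kernel of the covering, which must be trivial for large $j$. Hence $u_j\in\cG_0$ for large $j$. This proves the first claim.

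Thus the $\cG_0$-orbits are open in $\cO_A$. They are pathwise connected by \eqref{split} and Proposition~\ref{prp factor}, so they are the components. The distance bound holds at $A$ by the first claim, and then everywhere because $\cG^{1,p}$ acts transitively by isometries.
\QED

The next proposition is the source of all the uniform estimates, since its constant does not depend on the connection.

\begin{prp}\label{prp key}
Let $G=K$, and let $Q\subset K$ be a compact set of tame elements. Then $Q$ has an open neighbourhood $V$ with the following property. For each $\vartheta>0$ there is a constant $C$, depending also on $Q$ and $\vartheta$, such that
$$
\rho(A,k^*A)\le C\ep+C\,\omega_A\bigl(\Phi(C\ep)\bigr),\qquad \ep:=\|\rd_Ak\|,
$$
for all $A\in\cA^{0,p}$ and all $k\in\cG^{1,p}$ with $\vol\{k\in V\}\ge\vartheta\,\vol(\Sigma)$.
\end{prp}

\Pf
By Lemma~\ref{lem tame log} we can cover $Q$ by invariant open sets $V_1,\dots,V_I$ with $\overline{V_i}\subset U_i$, where $(U_i,z_i,F_i)$ are as in that lemma. Put $V:=\bigcup V_i$, and choose smooth class functions $\chi_i$ that equal $0$ on $V_i$ and $1$ outside $U_i$.

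Given $k$, there is an index $i$ such that $\phi:=\chi_i(k)$ vanishes on a set of volume at least $\vartheta\,\vol(\Sigma)/I$. Since $|\rd\phi|\le C|\rd_Ak|$, Poincar\'e's inequality gives $\|\phi\|_{W^{1,2}}\le C\ep$. Define $w$ by
$$
k=z_i\,e^{F_i(k)}\,w .
$$
Both $F_i(k)$ and $w$ are smooth equivariant functions of $k$. So $\|\rd_AF_i(k)\|+\|\rd_Aw\|\le C\ep$ by \eqref{chain}. Moreover $w=1$ outside the set $\{\phi=1\}$. By Proposition~\ref{prp factor} and Lemma~\ref{lem level} we can write $w=e^{\xi_1}e^{\xi_2}$ with
$$
\|\rd_A\xi_1\|+\|\rd_A\xi_2\|\le C\ep+C\,\omega_A(\Phi(C\ep)).
$$
As $z_i\in\Stab(A)$, the claim follows from \eqref{product}.
\QED

\Pfof{Theorem~\ref{thm main}}
The components are separated by Lemma~\ref{lem components}. Applying a gauge transformation to all the given points, we may assume that they lie in the component $\cG_0^*B$, and in (i) and (ii) that $A_0=B$. The first factor of \eqref{split} is an affine space, and $\omega_{B_\ck}\le\omega_B$. So it suffices to treat $G=K$.

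For (i), Lemma~\ref{lem poincare} allows us to write $A_1=k^*B$ with $\|k-1\|\le P_B\ep$. By Kato's inequality $\phi:=|k-1|/\tau$ satisfies $\|\phi\|_{W^{1,2}}\le C(1+P_B)\ep$. Now Proposition~\ref{prp factor}, Lemma~\ref{lem level}, and \eqref{product} give \eqref{main} with $\kappa=C(1+P_B)$.

For (ii), apply Proposition~\ref{prp key} with $Q=K$ and $\vartheta=1$. This is permitted by Lemma~\ref{lem tame log}.

For (iii), let $V$ be given by Proposition~\ref{prp key} for $Q=\{1\}$. Since $K$ is compact, there is $N_0$ such that any $g_1,\dots,g_{N_0}\in K$ satisfy $g_ig_j^{-1}\in V$ for some $i\ne j$. Given points $k_1^*B,\dots,k_{N_0}^*B$, there is therefore a pair $i\ne j$ such that $k:=k_ik_j^{-1}$ lies in $V$ on a set of volume at least $N_0^{-2}\vol(\Sigma)$. The proposition applies to the pair $B,k^*B$, and the isometry $k_j^*$ maps this pair to $k_j^*B,k_i^*B$.

In every case the path consists of a segment in the first factor of \eqref{split} and at most three arcs $t\mapsto(e^{t\xi}v)^*B$. These pieces are smooth in $\cA^{0,p}$ and have constant speed. Reparametrizing them to be stationary near their ends gives a smooth path with the claimed speed, after increasing $C$.
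\QED

\Pfof{Corollary~\ref{cor main}}
Part (i) holds because $\omega_B(t)\to0$ as $t\to0$, and (ii) follows from the definition of $\|B\|_*$.

Now let $n=2$, so that $\|B\|_*^2=\sup_{0<t<1}\omega_B(t)^2\log(1/t)$. If $\vol(E)\le t<1$, then splitting $E$ according to whether $|B|^2\le t^{-1/2}$ gives
$$
\int_E|B|^2\le\sqrt t+\frac{2}{\log(1/t)}\int_\Sigma|B|^2\log(1+|B|^2).
$$
Also $\omega_B(t)\le t^\beta\|B\|_{L^p}$ with $\beta=\frac12-\frac1p$. These two inequalities prove (iii).

For (iv) put $x=\kappa\ep$. If $c_p$ is small, then the hypothesis gives $e^{-\beta/(2x^2)}\le x$ and $\kappa\|B\|_{L^p}\,e^{-\beta/(2x^2)}\le1$. Hence $\omega_B(\Phi(x))\le\|B\|_{L^p}\,e^{-\beta/x^2}\le\ep$.
\QED

\begin{rmk}\rm
For connected $G$, Theorem~\ref{thm main} holds on any principal $G$-bundle. Fix a smooth connection $\Gamma$, allow the constants to depend on it, and define $\omega_B$ with $1+|B-\Gamma|$ in place of $|B|$. The group $G$ acts by conjugation on $K$ and on its linear span, so the maps above can be read as sections of associated bundles. The only step that is not equivariant is the use of constant $\eta$ in Proposition~\ref{prp factor}. There we let $\Theta$ be a small ball in a finite dimensional space of smooth sections that spans every fibre. The distribution of $\eta(x)$ then has a density bounded uniformly in $x$, and $|\rd_A\eta|\le C(1+|A-\Gamma|)$. This is all that the proof uses, with $o_i+\sigma$ in place of $o_i$ in the last step.
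\end{rmk}

As an application, the local quasiconvexity of Lagrangians proved in \cite{MW} becomes global.

\begin{cor}
Let $n=2<p$ and let $G$ be connected and simply connected. Let $\cL\subset\cA^{0,p}$ be a connected gauge invariant Lagrangian submanifold in the sense of \cite[Definition~4.1]{MW}; in particular $\cL/\cG^{1,p}$ is compact. Then there is $C_\cL$ such that any $A_0,A_1\in\cL$ are joined by a path in $\cL$ of $L^2$-length at most $C_\cL\|A_0-A_1\|$.
\end{cor}

\Pf
By \cite[Lemma~4.4]{MW} there is $\delta_\cL>0$ such that this holds for $\ep:=\|A_0-A_1\|\le\delta_\cL$. Fix $B\in\cL$. The intrinsic distance in $\cL$ to $\cO_B$ is then a finite, continuous, gauge invariant function. So it is less than some $R$. By Corollary~\ref{cor main}, $A_0$ and $A_1$ are joined through the connected orbit $\cO_B$ by a path of length at most $2R+C(1+\kappa\|B\|_*)(\ep+2R)$. For $\ep\ge\delta_\cL$ this is linearly bounded in $\ep$.
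\QED

\section{Lower bounds on the length of paths}\label{sec lower}

We now prove Theorem~\ref{thm sharp}. An $L^2$-continuous path in an orbit is not given with a lift to the gauge group, so we work with a discrete substitute.

\begin{lem}\label{lem steps}
Let $\gamma:[0,1]\to\cO_A$ be a continuous path from $A$ to $u^*A$, and let $\nu>0$. Then there are $0=t_0<\dots<t_J=1$ and $v_0,\dots,v_J\in\cG^{1,p}$ with
$$
v_j^*A=\gamma(t_j),\qquad\|v_{j+1}-v_j\|\le\nu,\qquad v_0=1,\qquad v_J\in\Stab(A)\,u .
$$
\end{lem}

\Pf
Choose the partition so that $\|\gamma(t_{j+1})-\gamma(t_j)\|\le\nu/P_A$. Given $v_j$, write $\gamma(t_{j+1})=(wv_j)^*A$. Then $\|\rd_Aw\|\le\nu/P_A$ by \eqref{chord}, so $\|w-s\|\le\nu$ for some $s\in\Stab(A)$ by Lemma~\ref{lem poincare}. Put $v_{j+1}:=s^{-1}wv_j$. Finally, $v_J^*A=u^*A$ means that $v_Ju^{-1}\in\Stab(A)$.
\QED

Fix a chart in which the metric of $\Sigma$ is uniformly comparable to the Euclidean one, and let $D_r(y)$ denote Euclidean balls in this chart. Let $\ch\subset\cg$ be a subalgebra with basis $(e_i)$. Choose smooth, compactly supported, co-closed, $L^2$-orthonormal real $1$-forms $\alpha_i$ on the Euclidean unit ball, and write $a:=\sum e_i\alpha_i=\sum a_l\,\rd x^l$. The {\em $\ch$-bump of amplitude $\lambda$} on $D_\sigma(y)$ is the connection $\lambda\sum a_l((x-y)/\sigma)\,\rd x^l$.

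\begin{lem}\label{lem bump}
There are $0<\lambda_0\le1$ and $C$, depending also on $a$, such that the $\ch$-bump $b$ of amplitude $0<\lambda\le\lambda_0/\sigma$ on $D=D_\sigma(y)$ satisfies
$$
\|\rd f\|_{L^2(D)}+\lambda\sum_i\|[e_i,f]\|_{L^2(D)}\le C\|\rd_bf\|_{L^2(D)}
$$
for all matrix valued $f\in W^{1,2}(D)$.
\end{lem}

\Pf
By scaling we may assume that $D$ is the Euclidean unit ball and $b=\lambda a$ with $\lambda\le\lambda_0$. Let $\bar f$ be the mean of $f$. Since the $\alpha_i$ are co-closed, $\rd f$ is orthogonal to $[a,\bar f]$. So $T:=\|\rd f+\lambda[a,\bar f]\|$ satisfies
$$
T^2=\|\rd f\|^2+\lambda^2\sum_i|[e_i,\bar f]|^2 .
$$
By Poincar\'e's inequality, $T\le\|\rd_bf\|+\lambda\|[a,f-\bar f]\|\le\|\rd_bf\|+C\lambda T$. Hence $T\le2\|\rd_bf\|$ if $\lambda_0$ is small. Another use of Poincar\'e's inequality replaces $\bar f$ by $f$.
\QED

The examples consist of two clusters of bumps. Turning one cluster against the other by a symmetry changes the connection very little, because small balls have small capacity. A path in the orbit, however, has to carry out the turn continuously.

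\begin{prp}\label{prp twist}
Suppose that $\cg$ is not abelian. Let $D$ be a ball of radius $R\le\frac14$ in the chart, let $0<r\le R^2$, and let $\mu>0$. Then there are a smooth $u\in\cG_0$ and a smooth connection $b$, supported in $D$, with
\begin{equation}\label{size}
\omega_b(t)^2\le C\mu^2\min\{1,t/r^n\},
\end{equation}
such that every $A\in\cA^{0,p}$ that equals $b$ on $D$ satisfies
$$
\|u^*A-A\|\le C\,\Phi^{-1}(r^n),\qquad\rho(A,u^*A)\ge c\mu .
$$
Moreover there is $\lambda_0>0$, depending only on $\Sigma$ and $G$, such that for $n=2$ and $\mu\le\lambda_0$ every path in $\cO_A$ from $A$ to $u^*A$ reaches distance $c\mu$ from $A$.
\end{prp}

\Pf
A path starting at $A$ stays in the component \eqref{split}, and the projection to the second factor does not increase distances. So we may assume $G=K$.

Let $\theta\ne0$ be a vertex of the alcove $\ca$, and put $g:=e^\theta\ne1$ and $\ch:=\ck^g$. The roots with $\alpha(\theta)\in2\pi\Z$ span $\ct^*$, and $\ch$ contains $\ct$ and their root planes. So $\ch$ has zero centralizer in $\ck$. Its centralizer $S$ in $K$ is therefore a finite group, and $g\in S$.

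The map $k\mapsto([e_i,k])_i$ on $K$ vanishes exactly on $S$ and has injective differential there. Hence $\dist(k,S)\le C\sum_i|[e_i,k]|$. If $v$ is a $K$-valued map on a ball $D'$ of radius $\sigma$, with mean $\bar v$, then
$$
\min_{s\in S}\|v-s\|_{L^2(D')}\le\|\dist(v,S)\|_{L^2(D')}+2\|v-\bar v\|_{L^2(D')} .
$$
The last term is at most $C\sigma\|\rd v\|_{L^2(D')}$. So if $A|_{D'}$ is the $\ch$-bump of amplitude $\lambda\le\lambda_0/\sigma$, then Lemma~\ref{lem bump} gives
\begin{equation}\label{rigid}
\lambda\min_{s\in S}\|v-s\|_{L^2(D')}\le C\|\rd_Av\|_{L^2(D')}\qquad\text{for all }v\in\cG^{1,p}.
\end{equation}

Let $x_0,x_1$ be opposite points at distance $R/2$ from the centre of $D$. Put $\lambda:=\mu r^{-n/2}$ and $\sigma:=\min\{r,\lambda_0/\lambda\}$. For $l=0,1$ choose disjoint balls of radius $\sigma$ in $D_r(x_l)$ whose union $Y_l$ has volume at least $cr^n$. Let $b$ be the sum of the $\ch$-bumps of amplitude $\lambda$ on all these balls. Then $|b|\le C\lambda$ and the support of $b$ has volume at most $Cr^n$. This gives \eqref{size}.

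Let $\phi$ be a smooth cutoff function that equals $1$ on $D_r(x_1)$ and is supported in $D_{R/2}(x_1)$. For $n\ge3$ we can arrange $\|\rd\phi\|^2\le Cr^{n-2}$. For $n=2$ a logarithmic cutoff gives $\|\rd\phi\|^2\le C/\log(R/2r)\le C/\log(1/r)$. In both cases $\|\rd\phi\|\le C\Phi^{-1}(r^n)$. Put $u:=e^{\phi\theta}$. At each point we have $u=1$, or $A=0$, or else $u=g$ and $A$ is $\ch$-valued. So $[A,u]=0$, and $\|u^*A-A\|=\|\rd u\|\le C\Phi^{-1}(r^n)$.

Now let $\gamma$ be a continuous path in $\cO_A$ from $A$ to $u^*A$, and take $v_0,\dots,v_J=su$ from Lemma~\ref{lem steps}, where $s\in\Stab(A)$. By Lemma~\ref{lem bump}, on each small ball $s$ is a constant element of $S$. On the rest of $D$ we have $A=0$ and hence $\rd s=0$. So $s|_D$ is a constant $s_0\in S$, and $v_J$ equals $s_0$ on $Y_0$ and $s_0g$ on $Y_1$. Thus on one of these two sets, call it $Y$, the map $v_J$ is a constant in $S\setminus\{1\}$.

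Apply \eqref{rigid} to $v=v_{j+1}v_j^{-1}$ on each ball of $Y$. If $\nu$ is small enough, then each minimum is attained at $1\in S$. Summing the squares over the balls and using \eqref{chord}, we obtain
$$
\lambda\|v_{j+1}-v_j\|_{L^2(Y)}\le C\|\gamma(t_{j+1})-\gamma(t_j)\| .
$$
Summing over $j$ shows that the length of $\gamma$ is at least
$$
c\lambda\|v_J-1\|_{L^2(Y)}\ge c\lambda r^{n/2}=c\mu .
$$

Finally, if $n=2$ and $\mu\le\lambda_0$, then $\sigma=r$ and $Y$ is a single ball. Let $d\ge cr$ be the least $L^2(Y)$-distance between distinct constants in $S$, and take $\nu\le d/4$. The numbers $\|v_j-1\|_{L^2(Y)}$ go from $0$ to at least $d$ in steps of at most $d/4$. So one of them lies in $[d/4,d/2]$. This $v_j$ has $L^2(Y)$-distance at least $d/4$ from all of $S$. By \eqref{rigid}, $\|\gamma(t_j)-A\|=\|\rd_Av_j\|\ge c\lambda d\ge c\mu$.
\QED

\Pfof{Theorem~\ref{thm sharp}}
For (i), note that $\cU$ contains a smooth connection $B$ that vanishes on some ball $D$. Fix $0<\mu\le\lambda_0$, choose $r_j\to0$, and let $b_j,u_j$ be given by Proposition~\ref{prp twist}. Put $A_j:=B+b_j$ and $A_j':=u_j^*A_j$. We have $\|b_j\|\le C\mu$ and $\|A_j-A_j'\|\to0$. So if $\mu$ is small enough, then $A_j,A_j'\in\cU$ for large $j$, and the claim holds with $r_0=c\mu$.

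A modulus satisfies $\omega(t)^2\ge\omega(r^n)^2\min\{1,t/r^n\}$. So by \eqref{size} there is $c_1>0$ such that the choice $\mu=c_1\omega(r^n)$ gives $\omega_b\le\omega$.

For (ii), fix $D$ and define $r$ by $r^n=\Phi(c_2\ep)$. If $c_2$ is small, then $r\le R^2$ and $C\Phi^{-1}(r^n)\le\ep$ for all $\ep\le1$. Take $\mu=c_1\omega(r^n)$, $B:=b$, and $B':=u^*b$.

For (iii), choose disjoint balls $D_j$, $j\ge1$, of radii $R_j\le\frac14$. By assumption there are $r_j\le R_j^2$ with $r_j\to0$ and $\omega(r_j^n)\ge4^j\Phi^{-1}(r_j^n)$. Apply Proposition~\ref{prp twist} on $D_j$ with $\mu_j:=2^{-j}c_1\omega(r_j^n)$. Then $\omega_{b_j}\le2^{-j}\omega$. So $B:=\sum b_j$ lies in $L^2$ and satisfies $\omega_B\le\omega$. Since $B=b_j$ on $D_j$, we have $\|u_j^*B-B\|\le C\Phi^{-1}(r_j^n)\to0$, whereas $\rho(B,u_j^*B)\ge c\,2^j\Phi^{-1}(r_j^n)$.
\QED

\begin{rmk}\label{rmk sharp}\rm
Let $n=2$. For $\omega(t)=L\sqrt t$ the condition $\omega_B\le\omega$ means $\|B\|_{L^\infty}\le L$. Theorem~\ref{thm sharp}~(ii) with $\ep=1$ shows that the quasiconvexity constant grows at least linearly in $L$. Choosing instead $\Phi(c\ep)=L^{-2}$ gives points at distance $O((\log L)^{-1/2})$ with $\rho\ge c$. So a constant independent of $L$ is possible only below this scale.

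For $0\le\alpha<\beta<1$ let $\omega(t)^2=(\log(1/t))^{-\beta}$ for $0<t\le e^{-2}$, extended by a constant. This is a modulus with $\omega(\Phi(\ep))=\ep^\beta$ for small $\ep$, so Theorem~\ref{thm sharp}~(iii) applies. By Chebyshev's inequality, $\omega_B\le\omega$ implies $\int_{\{|B|>y\}}|B|^2=O((\log y)^{-\beta})$. Summing over $y=\exp(2^j)$ gives $\int|B|^2\log^\alpha(2+|B|)<\infty$.

For $n\ge3$ and $2\le q<n$, the modulus $\omega(t)=t^\beta$ with $\frac12-\frac1q<\beta<\frac12-\frac1n$ gives a counterexample in $L^q$.
\end{rmk}

\section{Uniform constants and stabilizers}\label{sec tame}

In this section $\Sigma$ is again an oriented surface and $p>2$. By the proof of Lemma~\ref{lem poincare}, the $B$-parallel matrix functions form a finite dimensional algebra of continuous functions. The stabilizer $\Stab(B)$ is a closed subgroup of its unitary group. So it is a compact Lie group, whose Lie algebra consists of the parallel $\cg$-valued functions.

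We will use the following modification twice. Given $B$, a point $x_0$, and a subalgebra $\ch$, replace $B$ on a small disc $D$ around $x_0$ by an $\ch$-bump of small amplitude. The result is arbitrarily $L^p$-close to $B$. By Lemma~\ref{lem bump}, each of its parallel matrix functions is constant on $D$ and commutes with $\ch$ there. For $\ch=\cg$ the modified connection has stabilizer $Z$. Indeed, an element $s$ of its stabilizer equals some $z\in Z$ on $D$, and $|s-z|$ is constant.

\Pfof{Theorem~\ref{thm tame}}
(a) $\Rightarrow$ (b).
Let $\tilde S$ be the stabilizer of $(B_0)_\ck$ in $W^{1,p}(\Sigma,K)$, and let $Q\subset K$ be the compact set of all values of its elements. If $\tilde s\in\tilde S$, then $\pi(\tilde s)\in\Stab(B_0)$, and we write $\pi(\tilde s)=ze^\xi$ as in the definition of tameness. At each point, $\tilde s$ and $e^{\xi_\ck}\in K$ have the same adjoint action, and $\ck^{\tilde s}=\ck^{\xi_\ck}$. So $Q$ consists of tame elements of $K$. Let $V$ be its neighbourhood from Proposition~\ref{prp key}.

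We may assume $A_0=B$ and $A_1=u^*B$. Suppose that $\|B-B_0\|\le\delta_0$ and $\|\rd_Bu\|\le\delta_0$. Then $\|\rd_{B_0}u\|\le3\delta_0$. Tameness implies $\Stab(B_0)\subset Z\cG_0$, so for small $\delta_0$ Lemma~\ref{lem components} gives $u\in Z\cG_0$. Since $Z$ acts trivially, we may assume $u=e^\zeta\pi(k)$. By Lemma~\ref{lem poincare} for $(B_0)_\ck$, the $L^2$-distance from $k$ to $\tilde S$ is $O(\delta_0)$. So if $\delta_0$ is small, depending only on $B_0$, then $k\in V$ on at least half of the volume of $\Sigma$. Proposition~\ref{prp key} for the connection $B_\ck$, together with \eqref{split}, proves (b).

(b) $\Rightarrow$ (c) follows from $\|B\|_*\le C_p\|B\|_{L^p}$, and (c) $\Rightarrow$ (d) is immediate.

(d) $\Rightarrow$ (e).
We may assume that $\cU$ is open. Suppose that $\Stab(B)/Z$ is disconnected for some $B\in\cU$. Let $H\subset\Stab(B)$ be the preimage of the identity component, let $H'$ be its complement, and pick $s\in H'$. The compact sets $H$ and $H'$ have $L^2$-distance $d>0$. Put $r:=d/(9P_B)$ and take $\delta$ from (d). Choose $A\in\cU$ with $\Stab(A)=Z$ and $\|A-B\|\le\min\{r,\delta/2\}$. Then $\|s^*A-A\|\le2\|A-B\|\le\delta$, so $A$ and $s^*A$ are joined by a path in $\cO_A$ within distance $r$ of $A$.

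Apply Lemma~\ref{lem steps} to this path with $\nu<d/3$. We have $\|\rd_Bv_j\|\le\|\rd_Av_j\|+2\|A-B\|\le3r$. So each $v_j$ is within $d/3$ of $H\cup H'$. Since $v_0=1\in H$ and the steps are shorter than $d/3$, each $v_j$ is in fact within $d/3$ of $H$. This contradicts $v_J\in Zs\subset H'$.

(e) $\Rightarrow$ (a).
Let $s\in\Stab(B_0)$, fix $x_0\in\Sigma$, and put $g:=s(x_0)$. The continuous map $s$ takes values in the $G^0$-conjugacy class of $g$. Using a local section of the projection from $G^0$ to this class, and a cutoff function, we find $h\in W^{1,p}(\Sigma,G^0)$ with $s=hgh^{-1}$ near $x_0$. Conditions (a) and (e) are gauge invariant, so we may assume $s\equiv g$ near $x_0$. Then $B_0$ is $\cg^g$-valued near $x_0$.

Modify $B_0$ on a small disc $D$ around $x_0$ by a $\cg^g$-bump. The resulting connection $B$ is still stabilized by $s$, and by (e) we can arrange that the compact group $\Stab(B)/Z$ is connected. Its exponential map is then onto. So $s=ze^\xi$ with $z\in Z$ and $\rd_B\xi=0$. On $D$ the function $\xi$ is constant and commutes with $\cg^g$. This shows that $\rd_{B_0}\xi=0$ and $\cg^g\subset\cg^{\xi(x_0)}$. The reverse inclusion follows from $g=ze^{\xi(x_0)}$. Finally, the parallel pair $(s,\xi)$ takes values in a single $G^0$-orbit, so $\cg^{s(x)}=\cg^{\xi(x)}$ for all $x$.
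\QED

\Pfof{Corollary~\ref{cor groups}}
Assume (1)--(3). We claim that there is $\delta>0$, independent of $A$, such that $\|u^*A-A\|<\delta$ implies $u\in Z\cG_0$. By (2) we may assume that $u$ takes values in $G^0$. If $\Sigma$ is a sphere, then $u$ lifts to $\cz\times K$. Otherwise $\pi$ is injective by (3), so the kernel of $\cz\times K\to G^0$ projects injectively onto a lattice $\Lambda\subset\cz$. Hence $u$ lifts exactly if the closed form
$$
(u^{-1}\rd u)_\cz=(u^*A-A)_\cz
$$
has zero periods. Its cohomology class lies in the discrete set $H^1(\Sigma;\Lambda)$ and is bounded by its $L^2$-norm. This proves the claim. So $\delta_B$ can be chosen independent of $B$, and the same holds for $\kappa$ by Theorem~\ref{thm main}~(ii). In particular every connection satisfies (b) in Theorem~\ref{thm tame}, and is therefore tame.

Conversely, the stabilizer of the trivial connection is $G$. If this connection is tame, then every element of $G$ is tame, which gives (2). Suppose that $\cg$ has a simple ideal that is not some $\su(m)$. In its highest root some simple root $\alpha$ has a coefficient $l\ge2$. Let $\theta$ be the vertex of the alcove of this ideal with $\alpha(\theta)=2\pi/l$, and put $g:=e^\theta\in G$. Then $\cg^g\ne\cg$, and the centre of $\cg^g$ is $\cz$, as in the proof of Proposition~\ref{prp twist}. An element $\xi$ with $\cg^\xi=\cg^g$ would lie in this centre, and so $\cg^\xi=\cg$, a contradiction. Hence the trivial connection is not tame, and (1) is necessary.

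The last argument applies in particular to the group $K$, whose orbits are connected. By Theorem~\ref{thm tame}, the estimate \eqref{main} cannot hold for $K$ with $C$ and $\kappa$ independent of $B$. By \eqref{split} the same is true for $G$.

It remains to show that (3) is necessary, given (1). Suppose that $\Sigma$ has positive genus and that $1\ne\gamma\in\ker\pi$. Every central element of $\SU(m)$ is the commutator of a diagonal matrix and a cyclic permutation matrix, both scaled to have determinant one. So $\gamma=e^{-\theta}he^\theta h^{-1}$ for some $\theta\in\ck$ and $h\in K$. Choose a smooth closed $1$-form $\beta$ with period group $\Z$, and write $\beta=\rd f$ on the universal cover of $\Sigma$. The map $k:=e^{-f\theta}he^{f\theta}$ is parallel for $B_0:=\theta\beta$, and it is multiplied by $\gamma$ when $f$ increases by $1$. So $s:=\pi(k)$ descends to an element of $\Stab(B_0)$ that does not lift to $\cz\times K$. Any map of the form $ze^\xi$ is homotopic to a constant, so $s$ is not of this form. Hence $B_0$ is not tame.
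\QED

\begin{thebibliography}{99}

\bibitem{BC}
F.~Bethuel, D.~Chiron, Some questions related to the lifting problem in Sobolev spaces, in {\em Perspectives in Nonlinear Partial Differential Equations}, Contemp. Math. 446, AMS, 2007, 125--152.

\bibitem{Bou}
N.~Bourbaki, {\em Lie Groups and Lie Algebras, Chapters 7--9}, Springer, 2005.

\bibitem{BtD}
T.~Br\"ocker, T.~tom Dieck, {\em Representations of Compact Lie Groups}, Springer, 1985.

\bibitem{DZ}
G.~Dell'Antonio, D.~Zwanziger, Every gauge orbit passes inside the Gribov horizon, {\em Comm. Math. Phys.} 138 (1991), 291--299.

\bibitem{F}
P.~M.~N.~Feehan, Critical-exponent Sobolev norms and the slice theorem for the quotient space of connections, {\em Pacific J. Math.} 200 (2001), 71--118.

\bibitem{FM}
P.~M.~N.~Feehan, M.~Maridakis, \L ojasiewicz--Simon gradient inequalities for coupled Yang--Mills energy functions, arXiv:1510.03815.

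\bibitem{HL}
R.~Hardt, F.-H.~Lin, Mappings minimizing the $L^p$ norm of the gradient, {\em Comm. Pure Appl. Math.} 40 (1987), 555--588.

\bibitem{MW}
T.~S.~Mrowka, K.~Wehrheim, $L^2$-topology and Lagrangians in the space of connections over a Riemann surface, {\em Geom. Funct. Anal.} 20 (2010), 1278--1305. Numbering as in arXiv:1005.0731.

\bibitem{T}
N.~S.~Trudinger, On imbeddings into Orlicz spaces and some applications, {\em J. Math. Mech.} 17 (1967), 473--483.

\bibitem{W}
K.~Wehrheim, Anti-self-dual instantons with Lagrangian boundary conditions II: Bubbling, {\em Comm. Math. Phys.} 258 (2005), 275--315.

\end{thebibliography}

\end{document}
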